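\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Alexander polynomials of Hurwitz curves]
{A short proof of Kulikov's theorem on the Alexander polynomials of Hurwitz curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of Kulikov's description of the
Alexander polynomials of irreducible Hurwitz curves. The required group is a
semi-direct product in which the commutator subgroup and the Alexander module
can be read off from the definition. The description conjectured by Kulikov
for curves with any number of components is also proved.
\end{abstract}

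\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Alexander polynomials of Hurwitz curves in $\C\mathbb P^2$ were studied by
Greuel and Kulikov \cite{GK}, and those of irreducible curves were determined
by Kulikov \cite{K06}. The problem belongs to group theory, and we begin with
the notions needed to state it.

A {\it $C$-group} is a group $G$ given by finitely many generators $x_i$ and
finitely many {\it $C$-relations}, that is, relations $x_i=w^{-1}x_jw$, where
$w$ is a word in the generators and their inverses. The conjugates of the
$x_i$ are its {\it $C$-generators}. The group $G/G'$ is free abelian, and its
rank is the {\it number of irreducible components} of $G$. If the rank is one,
$G$ is {\it irreducible}. One calls $G$ a {\it Hurwitz $C$-group of degree
$m$} if it is generated by $C$-generators $x_1,\dots,x_m$ whose product
$x_1\cdots x_m$ is central. Repetitions in this list are allowed, since a
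generator can be duplicated by means of a $C$-relation $x'=x_i$.

Let $\nu:G\to\Z$ send every $C$-generator to $1$, and put $N=\ker\nu$. Choose
a $C$-generator $x$. The automorphism $h$ of $A=N/N'$ induced by
$g\mapsto x^{-1}gx$ does not depend on this choice. With $t$ acting as $h$,
the group $A$ is the {\it Alexander module} of $G$. When $A\otimes\C$ has
finite dimension, the {\it Alexander polynomial} of $G$ is
$$\Delta(t)=\det(h_{\C}-t\,\mathrm{Id}),$$
where $h_{\C}$ is the induced operator on $A\otimes\C$.

By \cite{K04}, the Hurwitz $C$-groups are exactly the groups
$\pi_1(\C^2\setminus H)$ of affine Hurwitz curves $H$, and the group and the
curve have the same number of irreducible components. This translates the
statements below into statements about curves; it is not used in their proofs.

Our main purpose is to give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem 0.1]{K06}}]\label{irred}
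The Alexander polynomials of irreducible Hurwitz $C$-groups are precisely the
polynomials $P\in\Z[t]$ such that $P(1)=1$ and every root of $P$ is a root of
unity.
\end{thm}

Two short additional arguments settle the general case.

\begin{thm}\label{general}
Let $P\in\Z[t]$ have leading coefficient $(-1)^{\deg P}$. A Hurwitz $C$-group
with Alexander polynomial $P$ exists if and only if
\begin{itemize}
\item[($i$)] every root of $P$ is a root of unity, and
\item[($ii$)] no root of prime power order has greater multiplicity in $P$
than $1$ has.
\end{itemize}
\end{thm}

The ``if'' part is Theorem 0.2 of \cite{K06}, and the full statement is
Conjecture 0.4 there. Since $-1$ has order $2$, we also recover Theorem 0.3 of
\cite{K06}.

\begin{cor}
A Hurwitz $C$-group with Alexander polynomial $(-1)^{n+l}(t-1)^n(t+1)^l$
exists exactly when $l\leq n$.
\end{cor}

The proof of Theorem \ref{irred} in \cite{K06} starts from the group
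$M\rtimes\Z$, where $M=\Z[t]/(\Psi)$ and $\Psi$ has simple roots. An auxiliary
Hurwitz $C$-group is mapped onto it. With the help of a finiteness theorem of
Kulikova \cite{Ka}, further relations are imposed, and the surplus in the
Alexander module is then shown to be torsion. Multiple roots require the
Hurwitz product and the formula for its Alexander polynomial from \cite{GK}.
Later Kulikov \cite[Theorem 0.3]{K08} described all Alexander modules of
irreducible Hurwitz curves. That result gives a second proof, in which the
module is first brought to a special presentation and this presentation is
then realized by a $C$-group.

We keep from \cite{K06} the semi-direct product, and from \cite{GK,K06} the
remark that central powers of the generators yield a Hurwitz $C$-group. The
simplification is to write down a presentation of the desired module as an
abelian group and to {\it omit the relations saying that the generators
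commute}. The resulting group $N$ has the right abelianization by definition,
and $N\rtimes\Z$ is itself a Hurwitz $C$-group. No Alexander module has to be
extracted from a $C$-presentation, so neither Fox calculus nor the
Reidemeister--Schreier method is needed. There is also no auxiliary group, no
torsion to control, and no product construction.

The groups that appear are of a familiar kind. Realizing a polynomial with
$P(1)=1$ by a conjugation relation goes back to Kinoshita \cite{Ki}; see
\cite[Theorem 3.2]{Kaw} for a general version based on Fox calculus. Making a
power of a meridian central is the algebraic counterpart of twist spinning
\cite{Ze}. Extensions of cyclically presented groups by the shift have been
studied as $C$-groups and as knot groups in \cite{GH,SV,HW}. The necessity of
($ii$) is an inequality of a known type. It extends Zariski's theorem on
cyclic coverings of prime power degree \cite{Za}, and it can also be deduced
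from the modular bound of Papadima and Suciu \cite[Theorem 11.3]{PS}. We prove
it directly, and none of the results just mentioned is used below.

Section 1 contains the whole proof of Theorem \ref{irred}. The two directions
of Theorem \ref{general} are proved in sections 2 and 3, and section 4
illustrates the construction.

\section{The irreducible case}

Here we prove Theorem \ref{irred}. The necessity of its conditions is due to
\cite{GK}; it follows quickly from the next lemma.

\begin{lem}\label{basic}
If $G$ is a Hurwitz $C$-group of degree $m$, then $h^m=\mathrm{Id}$, the
abelian group $A$ is finitely generated, and $G/G'\simeq\Z\oplus A/(t-1)A$.
\end{lem}

\begin{proof}
Put $x=x_1$ and write $x_1\cdots x_m=x^mu$ with $u\in N$. Both $u$ and the
central element $x^mu$ act trivially on $A$ by conjugation, so
$h^m=\mathrm{Id}$. The group $N$ is the normal closure of the elements
$x^{-1}x_i$, so their classes and the images of these under
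$h,\dots,h^{m-1}$ generate $A$. The last assertion follows by abelianizing
$G=N\rtimes\langle x\rangle$.
\end{proof}

\subsection*{Necessity}
By the lemma, $\Delta$ is the characteristic polynomial of an automorphism of
finite order of the lattice $A/\mathrm{Tors}\,A$. Hence $\Delta\in\Z[t]$ and
its roots are roots of unity. If $G$ is irreducible, then $A=(t-1)A$. Thus
$h-\mathrm{Id}$ maps the lattice onto itself, and $\Delta(1)=\pm1$. In
particular, neither $t-1$ nor $t+1$ divides $\Delta$. So the roots $\lambda$
come in pairs of complex conjugates, and $\Delta(1)=\prod(\lambda-1)$ is
positive. Therefore $\Delta(1)=1$.

\subsection*{Sufficiency}
Let $P$ satisfy the conditions of the theorem, and factor it into irreducible
elements of $\Z[t]$, repetitions allowed: $P=P_1\cdots P_r$. As $P(1)=1$, the
signs can be chosen so that every $P_i(1)=1$. Each $P_i$ is cyclotomic up to
sign, so there is a $k\geq1$ such that every $P_i$ divides $t^k-1$. Write
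$$P_i=1+(t-1)Q_i,\qquad Q_i=\sum_{j=0}^{k-1}q_{i,j}t^j\in\Z[t].$$

Let $F$ be the free group on letters $a_{i,j}$, where $1\leq i\leq r$ and
$j\in\Z/k\Z$. Let $\sigma$ be its automorphism $a_{i,j}\mapsto a_{i,j+1}$, and
put $w_i=a_{i,0}^{q_{i,0}}\cdots a_{i,k-1}^{q_{i,k-1}}$. Define
\begin{equation}\label{N}
N=\langle\, a_{i,j}\mid \sigma^j(w_i)=\sigma^{j+1}(w_i)\,a_{i,j}
\ \text{ for all } i,j\,\rangle .
\end{equation}
With $t$ acting as $\sigma$, the group $F/F'$ is the free
$\Z[t]/(t^k-1)$-module on $a_{1,0},\dots,a_{r,0}$, and the class of $w_i$ is
$Q_ia_{i,0}$. The relations (\ref{N}) abelianize to $t^jP_i\,a_{i,0}=0$. Since
$P_i$ divides $t^k-1$, we get
\begin{equation}\label{A}
N/N'\simeq\Z[t]/(P_1)\oplus\dots\oplus\Z[t]/(P_r).
\end{equation}

The shift $\sigma$ permutes the relations (\ref{N}), so it acts on $N$. Form
$$G=N\rtimes\langle x\rangle,\qquad x^{-1}gx=\sigma(g)\quad (g\in N),$$
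where $x$ has infinite order. This group is presented by (\ref{N}) together
with $x^{-1}a_{i,j}x=a_{i,j+1}$. In the presence of the latter relations, the
relations (\ref{N}) are conjugates of those with $j=0$, and these say that
$xa_{i,0}=w_i^{-1}xw_i$. So in the generators $x$ and $y_{i,j}=xa_{i,j}$ we
have
\begin{equation}\label{G}
G=\langle\, x,\,y_{i,j}\mid y_{i,j+1}=x^{-1}y_{i,j}x,\ \
y_{i,0}=w_i^{-1}xw_i\,\rangle ,
\end{equation}
where each letter $a_{i,j}$ of $w_i$ stands for $x^{-1}y_{i,j}$.

All relations in (\ref{G}) are $C$-relations, and all generators are conjugate
to $x$. Thus $G$ is an irreducible $C$-group. The element $x^k$ is central
because $\sigma^k=\mathrm{Id}$, and so it equals each of its conjugates
$y_{i,0}^k$. The $C$-generators $x,y_{1,0},\dots,y_{r,0}$ generate $G$. Listed
$k$ times each, they have the central product $x^ky_{1,0}^k\cdots y_{r,0}^k$.
Hence $G$ is a Hurwitz $C$-group of degree $k(r+1)$.

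Finally, $\nu(x)=1$ and $\nu(a_{i,j})=0$, so $\ker\nu=N$ and (\ref{A}) is the
Alexander module of $G$. Multiplication by $t$ on $\Z[t]/(P_i)$ has
characteristic polynomial $\pm P_i$, whence $\Delta=\pm P$. The sign is $+$
because $\Delta(1)=1=P(1)$. \qed

\section{Groups with several irreducible components}

We now prove the ``if'' part of Theorem \ref{general}. Denote the cyclotomic
polynomials by $\Phi_d$. Recall that $\Phi_d(1)=1$ if $d>1$ is not a prime
power.

Let $P$ satisfy ($i$) and ($ii$), and write
$P=\pm(t-1)^n\prod_{d>1}\Phi_d^{e_d}$. For $1\leq i\leq n$, let $P_i$ be the
product of $t-1$ and all those $\Phi_d$ for which $d$ is a prime power and
$e_d\geq i$. By ($ii$), this uses up all factors $\Phi_d$ with $d$ a prime
power. Let $P_{n+1},\dots,P_r$ be the remaining cyclotomic factors, listed
with multiplicity. Then $P=\pm P_1\cdots P_r$, every $P_i$ divides $t^k-1$ for
a suitable $k$, and
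$$P_i=\varepsilon_i+(t-1)Q_i,\qquad \varepsilon_i\in\{0,1\}.$$

Repeat the construction of section 1 with $a_{i,j}^{\varepsilon_i}$ in place
of the last factor in the relations (\ref{N}), and call the resulting groups
$N_0$ and $G_0=N_0\rtimes\langle x\rangle$. Formula (\ref{A}) holds for
$N_0/N_0'$ as before. The only change in (\ref{G}) is that, when
$\varepsilon_i=0$, the relation $y_{i,0}=w_i^{-1}xw_i$ becomes
$x=w_i^{-1}xw_i$. So $G_0$ is a $C$-group with Alexander module (\ref{A}), in
which $x^k$ is central.

It remains to make the elements $y_{i,0}^k$ central. We have
$$y_{i,0}^k=(xa_{i,0})^k=x^kc_i,\qquad c_i=a_{i,k-1}\cdots a_{i,1}a_{i,0}.$$
Let $G=G_0/K$ be obtained by adding the $C$-relations $z=c_i^{-1}zc_i$ for all
$i$ and all generators $z=x,\,y_{l,j}$. The product
$x^ky_{1,0}^k\cdots y_{r,0}^k$ is central in $G$, so $G$ is a Hurwitz
$C$-group. Since $\sigma$ permutes the factors of $c_i$, it fixes the class of
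$c_i$ in the abelian group $N_0/N_0'$. This class is therefore central in
$G_0/N_0'$, which means that $K\subset N_0'$. Hence the Alexander module of
$G$ is still $N_0/N_0'$, and $\Delta=\pm P$. The leading coefficients agree,
so $\Delta=P$. \qed

\section{Roots of prime power order}

This section proves the ``only if'' part of Theorem \ref{general}. Let $G$ be
a Hurwitz $C$-group with $n+1$ irreducible components. By Lemma \ref{basic},
$h$ has finite order and $A/(t-1)A\simeq\Z^n$. Thus ($i$) holds, $h_{\C}$ is
diagonalizable, and $1$ has multiplicity $n$ in $\Delta$.

Let $p$ be a prime and $s\geq1$. Put $\Phi=\Phi_{p^s}$ and $d=\deg\Phi$, and
let $e$ be the multiplicity of $\Phi$ in $\Delta$. The finitely generated
abelian group $A/\Phi A$ has rank $ed$, so the vector space
$V=A/(\Phi A+pA)$ over $\Z/p\Z$ has dimension at least $ed$. Modulo $p$, the
polynomial $\Phi$ divides $t^{p^s}-1\equiv(t-1)^{p^s}$, and so
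$\Phi\equiv(t-1)^d$. This gives a filtration
$$V\supset(t-1)V\supset\dots\supset(t-1)^dV=0.$$
Each of its $d$ successive quotients is an image of $A/(t-1)A\simeq\Z^n$, and
so has dimension at most $n$. Therefore $ed\leq\dim V\leq nd$. Thus $e\leq n$,
which is ($ii$). \qed

\section{Two examples}

In both examples $r=1$. We drop the index $i$ and write $y=y_0$.

\begin{ex}
For $P=t^2-t+1$ take $k=6$. Then $Q=t$, $w=a_1$, and
$N=\langle a_j,\ j\in\Z/6\Z\mid a_{j+1}=a_{j+2}a_j\rangle$. Eliminating
$y_1,\dots,y_5$ from (\ref{G}) gives
$$G=\langle x,y\mid xyx=yxy,\ [x^6,y]=1\rangle .$$
\end{ex}

\begin{ex}
For $P=t^2-1$ take $k=2$. Then $\varepsilon=0$, $Q=1+t$, and $w=a_0a_1$. The
defining relations of $N_0$ reduce to $a_0a_1=a_1a_0$. Thus $N_0=\Z^2$, the
shift interchanges the two generators, and $c=a_1a_0$ is already central in
$G_0$. We obtain
$$G=\langle x,y\mid [x^2,y]=[x,y^2]=1\rangle .$$
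\end{ex}

\end{document}
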